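\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\PP}{\mathbf{Pr}}
\newcommand{\wt}{\mathrm{wt}}
\newenvironment{proof}{\par\noindent\textbf{Proof:}}{\hfill$\Box$\par\medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title{Fully dynamic maximal matching in $O(\log n)$ update time\\ without levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baswana, Gupta and Sen that a maximal matching of an $n$-vertex graph can be maintained through $t$ edge updates in time $O(t\log n)$ in expectation and $O(t\log n+n\log^2 n)$ with high probability. The proof uses a new algorithm, built on one seven-line procedure, that keeps no hierarchy of levels. Its analysis consists of a potential function, a counting argument and an exponential moment. The same analysis improves the high probability bound to $O(t\log n)$ for every $t$.
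\end{abstract}

\section{Introduction}

A \emph{matching} of an undirected graph $G=(V,E)$ with $n$ vertices is a set of pairwise disjoint edges. It is \emph{maximal} if every edge of $G$ meets one of its edges. A maximal matching has at least half as many edges as a largest one, and a greedy scan finds one in linear time. In the \emph{fully dynamic} problem the graph starts with no edges, edges are inserted and deleted one at a time, and the matching must be maximal after each of these updates.

Onak and Rubinfeld \cite{OR} showed how to keep a matching within a constant factor of the maximum size in $O(\log^2 n)$ amortized time per update. Baswana, Gupta and Sen \cite{BGS} then proved that a maximal matching can be maintained over any fixed sequence of $t$ updates in total time $O(t\log n)$ in expectation and $O(t\log n+n\log^2 n)$ with high probability. Their corrected analysis rests on a delicate independence property of their algorithm. Solomon \cite{Sol} reached constant amortized time with a lazier algorithm, whose analysis does not need that property. The approach was extended to hypergraphs by Assadi and Solomon \cite{AS}, and to parallel batches of updates by Ghaffari and Trygub \cite{GT} and by Blelloch and Brady \cite{BB}. Bernstein, Forster and Henzinger \cite{BFH} and Behnezhad et al.\ \cite{BDHSS} bound the time of each individual update, at the price of further logarithmic factors.

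The simplest earlier routes to the bounds of \cite{BGS} that we know are \cite{Sol} and, for the expectation, \cite{BB}. Like \cite{BGS}, both maintain a hierarchy of levels. In \cite{BGS,Sol} every edge must be owned by an endpoint of highest level, and much of the algorithm and its analysis goes into restoring this rule as vertices change level.

In this paper we show that the rule and the hierarchy can both be dropped. A vertex stores only its mate, one integer and one unordered list of edges. The resulting algorithm takes $O(t\log n)$ time in expectation and also with high probability, which gives the theorem of \cite{BGS} in full. The proof uses no result from the papers above. It does not recover the constant update time of \cite{Sol}.

\section{An overview}

A vertex is \emph{matched} if an edge of the current matching contains it, and the other end of that edge is its \emph{mate}. All other vertices are \emph{free}. Following \cite{BGS}, we let each edge be \emph{owned} by one of its endpoints. As in \cite{Sol}, we ensure maximality by arranging that free vertices own nothing.

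A vertex $u$ that loses its mate must therefore give away its edges or find a new mate. Suppose that it owns $d$ edges and matches along a random one. On average about $d/2$ of these edges are deleted before the chosen one, so the new match can pay for $O(d)$ work. We record $d$ as the \emph{weight} of both endpoints. The difficulty is that the chosen neighbor may already be matched. Breaking its match is affordable if the weight lost is much less than $d$. This suggests the following rule.

\begin{quote}
\emph{A free vertex keeps giving edges to neighbors whose weight exceeds a quarter of the number of edges it still owns. If any edges remain, it matches along a random one. A vertex displaced by this match then does the same.}
\end{quote}

The running time is governed by the number $T$ of edge transfers and the total weight $S$ of all matches ever made. Displaced matches carry at most a quarter of $S$, and this leads to $\EX[S]=O(t)$. A single edge may pass back and forth many times, but a logarithmic potential shows that $T=O(t\log n+S)$ in every execution.

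Several ingredients are borrowed. Random mates, epochs, and charging a displaced match to the heavier match that displaced it come from \cite{BGS}. From \cite{Sol} we take laziness, and the idea of measuring how long a match would have lasted had it not been displaced (its \emph{uninterrupted duration}). Blelloch and Brady \cite{BB} account for displaced matches in aggregate, as we do. Assadi and Solomon \cite{AS} set aside the edges from which a match was drawn so that they are not counted twice; our algorithm has this property without any extra step. Giving away edges upon scanning them resembles the flipping game of Kaplan and Solomon \cite{KS} for sparse graphs. To our knowledge, the new parts are the use of the above transfer rule in place of any invariant comparing the two ends of an edge, and the potential that pays for it.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the model and states an elementary probability lemma, whose short proof is in the Appendix. Section~\ref{sec:main} contains the algorithm and its analysis. Section~\ref{sec:post} compares the proof with earlier ones.

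\section{Preliminaries}
\label{sec:prelim}

The graph is simple, has $n\ge2$ vertices, and initially has no edges. As in \cite{BGS}, the sequence of $t\ge1$ updates is fixed in advance and revealed online (the adversary is \emph{oblivious}), and the algorithm can draw a uniformly random element of $\{1,\dots,d\}$, for $d\le n$, in constant time. We write $\MM$ for the matching maintained. The mate of a free vertex is \textsc{null}.

An edge that is deleted and inserted again counts as a new edge, so there are at most $t$ edges in all. The \emph{deletion order} lists them by time of deletion, followed by the edges that are never deleted in some fixed order. This order depends only on the update sequence, and is used only in the analysis.

\subsubsection*{Uniform draws from adaptively chosen ranges}

Consider a process that makes a bounded number of random draws. The outcomes $r_1,\dots,r_{j-1}$ of the first $j-1$ draws determine whether there is a $j$th draw and, if so, an integer $s_j$ with $1\le s_j\le t$. Conditioned on these outcomes, $r_j$ is uniform on $\{1,\dots,s_j\}$.

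\begin{lemma}
\label{lem:draws}
In any such process, the sums $S=\sum_j s_j$ and $R=\sum_j r_j$ satisfy
\[
\EX\left[\exp\left(\frac{S/3-R}{t}\right)\right]\le1 .
\]
\end{lemma}

\section{Fully dynamic algorithm with amortized $O(\log n)$ time per update}
\label{sec:main}

Every edge is owned by exactly one endpoint. A vertex $v$ stores its mate, an integer weight $\wt(v)$, and the set $\OO_v$ of edges it owns, kept as a doubly linked list together with its length. The record of an edge points to its endpoints, its owner and its list cell, so the edge can be removed or transferred in $O(1)$ time.

At the start of an update we find the records of the edge and its endpoints in a balanced search tree, inserting or deleting records as needed. This takes $O(\log n)$ time in the worst case. The record of a vertex is created when the vertex is first mentioned, so no preprocessing is required.

\subsection{Invariants and the subroutine used by the algorithm}

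The algorithm has two invariants.
\begin{enumerate}
\item A free vertex has weight $0$. The two endpoints of an edge of $\MM$ have the same positive weight.
\item At the end of each update, no free vertex owns an edge.
\end{enumerate}
By Invariant 2 every edge has a matched endpoint, namely its owner. Hence $\MM$ is maximal.

The matching and the weights change only through two operations, neither of which affects ownership. For free vertices $u,w$ and an integer $s\ge1$, \textsc{match}$(u,w,s)$ adds $(u,w)$ to $\MM$ and sets both weights to $s$. The operation \textsc{unmatch}$(u,w)$ removes $(u,w)$ from $\MM$ and sets both weights to $0$. Thus Invariant 1 holds at all times. Invariant 2 is restored by the procedure in Figure~\ref{fig:settle}.

\begin{figure}[ht]
\centering
\fbox{\begin{tabular}{rl}
\multicolumn{2}{l}{\textbf{Procedure} \textsc{settle}$(u)$}\\[3pt]
1 & \textbf{if} $u$ is matched \textbf{then return};\\
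2 & \textbf{while} some $(u,w)\in\OO_u$ has $\wt(w)>|\OO_u|/4$ \textbf{do} transfer $(u,w)$ from $\OO_u$ to $\OO_w$;\\
3 & \textbf{if} $\OO_u$ is empty \textbf{then return};\\
4 & draw $(u,w)$ uniformly at random from $\OO_u$, and let $x$ be the mate of $w$;\\
5 & \textbf{if} $x\ne\textsc{null}$ \textbf{then} \textsc{unmatch}$(w,x)$;\\
6 & \textsc{match}$(u,w,|\OO_u|)$;\\
7 & \textbf{if} $x\ne\textsc{null}$ \textbf{then} \textsc{settle}$(x)$.
\end{tabular}}
\caption{Procedure for settling a vertex. Throughout, $|\OO_u|$ is the current size of $\OO_u$.}
\label{fig:settle}
\end{figure}

Line 2 is implemented as follows. Let $d_0$ be the size of $\OO_u$ on entry. Bucket sort its edges $(u,w)$ by the key $\min(\wt(w),d_0)$, and transfer them in decreasing order of key until one fails the test or none is left. This is correct because no weight changes during the loop, and an edge passes the test exactly when its key exceeds $|\OO_u|/4$. Line 4 is a walk along the list. So a call on a free vertex takes $O(1+d_0)$ time, not counting the recursive call.

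\subsection{Handling edge updates}

\subsubsection*{Handling insertion of an edge}
To insert $(u,v)$, add it to $\OO_u$ and call \textsc{settle}$(u)$.

\subsubsection*{Handling deletion of an edge}
To delete $(u,v)$, remove it from the list of its owner. If it was in $\MM$, call \textsc{unmatch}$(u,v)$, then \textsc{settle}$(u)$, and then \textsc{settle}$(v)$.

\begin{lemma}
\label{lem:correct}
Each update finishes after at most $n^2$ random draws, and Invariant 2 then holds.
\end{lemma}
\begin{proof}
At a draw we have $\wt(w)\le|\OO_u|/4$, because the loop in line 2 has ended. So lines 5 and 6 together strictly increase the integer $\sum_v\wt(v)$. This sum lies between $0$ and $n^2$, and no other line of \textsc{settle} changes it. This bounds the number of draws, and with it the depth of the recursion.

Call a vertex \emph{dirty} if it is free and owns an edge. Line 2 transfers edges only to vertices of positive weight, and these are matched. So lines 1--6 leave $u$ not dirty, and the only vertex they can make dirty is $x$, which is settled next. By induction on the recursion depth, a complete call \textsc{settle}$(u)$ leaves $u$ not dirty and creates no new dirty vertex. Finally, an update calls \textsc{settle} on every vertex that the insertion or deletion itself can make dirty.
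\end{proof}

\subsection{Analysis of the algorithm}

\begin{definition}
Each execution of line 6 starts an \textbf{epoch}, which lasts as long as $(u,w)$ stays in $\MM$. We say that $u$ \emph{creates} it. The \textbf{sample} of the epoch is the set $\OO_u$ at the moment of creation, and its \textbf{weight} is the size of the sample. An epoch is \textbf{induced} if it is ended by line 5.
\end{definition}

An epoch that is not induced either ends with the deletion of its edge or survives the last update. Let $S$ be the total weight of all epochs, and let $T$ be the total number of transfers made in line 2.

\begin{lemma}
\label{lem:time}
The total update time is $O(t\log n+T+S)$.
\end{lemma}
\begin{proof}
The work outside \textsc{settle} is $O(t\log n)$. There are at most $2t+S$ calls of \textsc{settle}, since every recursive call follows the creation of an epoch. A call on a matched vertex takes $O(1)$ time. A call on a free vertex that owns $d_0$ edges takes $O(1+d_0)$ time, and each of these edges is either transferred in that call or belongs to the sample of the epoch it creates.
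\end{proof}

We bound $T$ and then $S$. The next two lemmas hold for every outcome of the draws.

\subsubsection{Analysing the transfers}

\begin{lemma}
\label{lem:transfers}
$T\le t\ln(12n)+24S$.
\end{lemma}
\begin{proof}
Consider the potential
\[
\Phi=\sum_{v\in V}\ \sum_{j=1}^{|\OO_v|}\ln\max\bigl(j,\ 12\,\wt(v)\bigr).
\]
It has as many terms as the graph has edges, and each term lies in $[0,\ln(12n)]$. It changes only in the following ways.
\begin{itemize}
\item \emph{A transfer raises $\Phi$ by at least $1$.} Suppose $u$ owns $d$ edges and transfers one to $w$. Since $\wt(u)=0$, the sum for $u$ loses the term $\ln d$. Since $\wt(w)>d/4$, the sum for $w$ gains a term of at least $\ln(3d)>1+\ln d$.

\item \emph{Ending an epoch of weight $s$ lowers $\Phi$ by at most $24s$.} Put $k=12s$. When the weight of an endpoint drops from $s$ to $0$, its $j$th term drops by $\ln(k/j)$ if $j\le k$, and is unchanged otherwise. So each of the two endpoints loses at most
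\[
\sum_{j=1}^{k}\ln\frac kj=\ln\frac{k^k}{k!}\le k ,
\]
however many edges it owns.

\item \emph{Removing a deleted edge from its list lowers $\Phi$ by at most $\ln(12n)$}, as one term disappears.

\item \emph{Inserting an edge or starting an epoch does not lower $\Phi$.} The former adds a term, and the latter raises two weights.
\end{itemize}
Suppose that $D$ edges are deleted and $m$ remain at the end. Since $\Phi$ starts at $0$, its final value satisfies
\[
T-24S-D\ln(12n)\ \le\ \Phi\ \le\ m\ln(12n).
\]
The lemma follows because $D+m$ is the number of insertions, which is at most $t$.
\end{proof}

\subsubsection{Analysing the epochs}

List the sample of an epoch in the deletion order. The position of the drawn edge in this list is the \emph{rank} of the epoch. It is an integer between $1$ and the weight, and it is defined whether or not the epoch is induced. Let $R$ be the total rank of all epochs.

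\begin{lemma}
\label{lem:ranks}
$R\le t+S/4$.
\end{lemma}
\begin{proof}
When line 5 ends an epoch, line 6 starts one of at least four times its weight, because $\wt(w)\le|\OO_u|/4$. Distinct induced epochs give distinct new epochs in this way. So the induced epochs have total weight at most $S/4$, and hence total rank at most $S/4$.

Now take an epoch of rank $r$ that is not induced, and let $u$ be its creator. Let it \emph{mark} the first $r$ edges of its sample in the deletion order. A matched vertex neither transfers edges nor creates epochs. So while the epoch lasts, a marked edge stays in $\OO_u$ until it is deleted, and enters no further sample. If the epoch ever ends, it ends with the deletion of the drawn edge, and by then all $r$ marked edges have been deleted. Thus an edge can be marked only by the last epoch whose sample contains it. There are at most $t$ edges, so the epochs that are not induced have total rank at most $t$.
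\end{proof}

\subsubsection{High probability bound and expected value of the total update time}

Let $s_j$ and $r_j$ be the weight and rank of the $j$th epoch created. The update sequence and the deletion order are fixed, so a sample and a rank together identify the edge drawn. The algorithm is deterministic between draws. Hence $r_1,\dots,r_{j-1}$ determine the execution up to the next draw. In particular, they determine whether there is a $j$th epoch and what its sample is. Line 4 draws uniformly from that sample, so conditioned on the earlier ranks, $r_j$ is uniform on $\{1,\dots,s_j\}$.

We also have $s_j\le t$, and there are at most $tn^2$ draws by Lemma~\ref{lem:correct}. So Lemma~\ref{lem:draws} applies. Lemma~\ref{lem:ranks} gives $S/3-R\ge S/12-t$, and therefore
\[
\EX\left[\exp\left(\frac{S}{12t}-1\right)\right]\le1 .
\]
Markov's inequality and the inequality $z\le e^{z-1}$ now give, respectively,
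\[
\PP\bigl[S>12t(1+c\ln n)\bigr]\le n^{-c}\ \text{ for every } c\ge1,
\qquad\text{and}\qquad
\EX[S]\le12t .
\]
By Lemmas~\ref{lem:time} and~\ref{lem:transfers}, the total update time is $O(t\log n+S)$ in every execution. This proves the theorem.

\begin{theorem}
\label{thm:main}
Let an $n$-vertex graph, initially without edges, undergo any fixed sequence of $t$ edge insertions and deletions. The algorithm above holds a maximal matching after every update. Its total time is $O(t\log n)$ in expectation and, for every $c\ge1$, it is $O(ct\log n)$ with probability at least $1-n^{-c}$. In particular, the total time is $O(t\log n+n\log^2n)$ with high probability.
\end{theorem}

\section{Postscript}
\label{sec:post}

The proof is short mainly because a vertex never takes an edge from a neighbor. In \cite{BGS,Sol}, a vertex that rises must collect its edges from the lower levels. It therefore has to keep the edges it does not own grouped by level, and the owners must report their moves to it. The number of edges collected must also be controlled. In \cite{BGS} this requires a counter for each vertex and level, and a wave of repairs that descends through the hierarchy. In \cite{Sol} it requires a rising process that may be applied again to the newly chosen mate, undoing the match just made. Here a vertex has no list of the edges it does not own, and being chosen as a mate costs $O(1)$ time. Lemma~\ref{lem:transfers} replaces all of this machinery.

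The probabilistic part is also smaller. We need neither the independence of the upper levels from the choice of a mate, as in \cite{BGS}, nor an analysis of the samples produced by a random greedy matching, as in \cite{BB}. Epochs are not classified as good or bad and are not counted level by level. One inequality yields both the expectation and the tail bound.

The assumption of an oblivious adversary enters in one place: the deletion order must be fixed before the draws are made. Without it, much less is known. Bernstein, Bhattacharya, Kiss and Saranurak \cite{BBKS} gave the first deterministic algorithm with amortized update time sublinear in $n$, and Chuzhoy, Khanna and Song \cite{CKS} have lowered this time to $n^{1/2+o(1)}$. For the oblivious adversary, it would be interesting to know whether constant amortized time can be achieved while storing only one list of edges at each vertex.

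\section{Appendix}

\subsubsection*{Proof of Lemma~\ref{lem:draws}}

This is the standard exponential moment computation. Condition on the outcomes before the $j$th draw, and put $s=s_j$ and $a=s/t\in(0,1]$. The function $y\mapsto e^{a(1/3-y)}$ is decreasing, and $e^z\le1+z+z^2$ for $|z|\le1$. Hence the conditional expectation of $Y_j=\exp\bigl((s_j/3-r_j)/t\bigr)$ is
\begin{align*}
\frac1s\sum_{r=1}^{s}e^{a(1/3-r/s)}
&\le\int_0^1e^{a(1/3-y)}\,dy\\
&\le\int_0^1\Bigl(1+a\bigl(\tfrac13-y\bigr)+a^2\bigl(\tfrac13-y\bigr)^2\Bigr)\,dy
\ =\ 1-\frac a6+\frac{a^2}{9}\ \le\ 1 .
\end{align*}
Put $Y_j=1$ if there is no $j$th draw. The earlier outcomes determine $Y_1,\dots,Y_{j-1}$, so $\EX[Y_1\cdots Y_j]\le\EX[Y_1\cdots Y_{j-1}]$ for every $j$. If $N$ bounds the number of draws, then $Y_1\cdots Y_N=\exp\bigl((S/3-R)/t\bigr)$, and by induction its expectation is at most $1$.\hfill$\Box$

\end{document}
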